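\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}

\title{Rounding with Stars and Random Trees for the Tour Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a deterministic $2.892$-approximation algorithm for the
minimum-cost tour cover problem, for which the best guarantee has been
essentially $3$ since the work of K\"onemann et al.~\cite{KKPS} in
2000. The algorithm connects the stars of an edge cover by a spanning
tree chosen from a maximum entropy distribution.
\end{abstract}

\section{Introduction}
An instance of the tour cover problem consists of a connected simple
graph $G=(V,E)$ (with $|V|=n\geq 2$) and rational edge costs
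$c_e\geq 0$, which need not satisfy the triangle inequality. A
\emph{tour cover} is a closed walk in $G$ that visits at least one
endpoint of every edge. The walk may repeat edges, paying for each
traversal, and it may consist of a single vertex. We seek a tour cover
of minimum cost. For $F\subseteq E$ and $x\in\R^E$, we write
$x(F)=\sum_{e\in F}x_e$ and $c(x)=\sum_{e\in E}c_ex_e$. The set of
edges with exactly one endpoint in $S\subseteq V$ is $\delta(S)$, and
$a^+=\max\{a,0\}$.

Arkin, Halld\'orsson and Hassin \cite{AHH} introduced the problem in
1993 and obtained a guarantee of $5.5$. In 2000, K\"onemann, Konjevod,
Parekh and Sinha \cite{KKPS} lowered this to $3$. They round a linear
programming relaxation to a vertex cover, losing a factor $2$, and run
Christofides' algorithm on this cover, losing another factor $3/2$. The
bound of Karlin, Klein and Oveis Gharan \cite{KKO22,KKO23} on the
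subtour relaxation of the TSP, as refined in \cite{GKL}, can replace
the second step, but this gains less than $10^{-33}$. We know of no
other improvement. The factor $3$ is also the one obtained by Frei et
al.~\cite{Frei} for a continuous variant. For the companion problem in
which the closed walk is replaced by a tree, Fujito \cite{Fujito} has
achieved a factor $2$. Both problems are at least as hard to
approximate as vertex cover, so that no constant below $2$ is possible
under the unique games conjecture \cite{KR}.

Here we obtain a guarantee arbitrarily close to
$$\frac{23+\ee^{-2}}{8}=2.89191\cdots$$
for tour cover. Contracting cheap edges incident to a vertex cover is
an idea of \cite{AHH}. Saving on parity correction at the even vertices
of a maximum entropy tree \cite{AGMOS} is due to Oveis Gharan, Saberi
and Singh \cite{OSS}, and is also the basis of \cite{KKO22}. Random
trees containing a prescribed matching were used for half-integral TSP
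by Haddadan and Newman \cite{HN} and by Gupta et al.~\cite{GLLMNS}. Our
main new ingredient is a sharp bound on the joint parities of the two
endpoints of a contracted edge (Proposition~\ref{prop:parity}).

\section{Rounding with Stars and Random Trees}

We first recall the relaxation of \cite{KKPS}, in a rooted form. By
trying both endpoints of one edge, we may assume that we know a vertex
$r$ of an optimum tour cover. That walk enters and leaves every set
that avoids $r$ and induces an edge, so its cost is at least the value
$LP$ of
$$\begin{array}{lll}
 & \mbox{Min} \quad c(x) \\
 & \mbox{subject to:} \\
(LP)\qquad & \qquad x(\delta(S)) \geq 2 \qquad &
   S\subseteq V\setminus\{r\},\ S \mbox{ induces an edge of } G\\
 & \qquad x_e\geq 0 & e\in E.
\end{array}$$
The constraints can be separated by minimum cut computations, so an
optimum solution $x$ can be found in polynomial time. Let
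$d_v=x(\delta(v))$. The \emph{shortfall} of a vertex $v\neq r$ is
$\eta_v=(1-d_v)^+$, and we set $\eta_r=0$. Every edge $uv$ not incident
to $r$ satisfies
\begin{equation}\label{eq:edge}
d_u+d_v\geq x(\delta(\{u,v\}))\geq 2.
\end{equation}
Hence $C=\{r\}\cup\{v: d_v\geq 1\}$ is a vertex cover, and it suffices
to find a cheap closed walk through $C$.

If $S\subseteq V\setminus\{r\}$ induces no edge, then $\delta(S)$
contains $\delta(v)$ for every $v\in S$. Thus the only reason why $x$
may fail to give connectivity $2$ between the vertices of $C$ is the
presence of
$$L=\{v\neq r: 1\leq d_v<2\}.$$
The 3-approximation algorithm remedies this by doubling $x$. We instead
buy an edge at each vertex of $L$. For $e=uv$, let
$\sigma_e=1+\eta_u+\eta_v$.

\begin{prop}\label{prop:cover}
One can find in polynomial time a set $M\subseteq E$ covering all
vertices of $L$ with $\sum_{e\in M}\sigma_ec_e\leq LP$, such that $M$
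is a union of vertex-disjoint stars, each consisting of a center and
one or more leaves, and all leaves are in $L$.
\end{prop}

\begin{proof}
By the description of the $b$-edge cover polyhedron \cite[Chapter
34]{Schrijver}, a vector $m\in\R_+^E$ dominates a convex combination of
edge sets covering $L$ if, for every $S\subseteq L$ of odd size, the
edges with at least one endpoint in $S$ have total $m$-value at least
$(|S|+1)/2$.

Take $m_e=x_e/\sigma_e$. By (\ref{eq:edge}) and $\eta_r=0$, we have
$\sigma_e\leq 2$ for all $e$, and $\sigma_e\leq d_u$ whenever $u\in L$
is an endpoint of $e$. Hence $m(\delta(u))\geq 1$ for $u\in L$. Also,
$m(\delta(S))\geq 1$ for every nonempty $S\subseteq L$. This follows
from $m\geq x/2$ if $S$ induces an edge, and from
$\delta(S)\supseteq\delta(u)$ for $u\in S$ otherwise. The edges with an
endpoint in $S$ therefore have total value
$$\frac12\Big(\sum_{u\in S}m(\delta(u))+m(\delta(S))\Big)\geq
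\frac{|S|+1}{2}.$$
So a cheapest cover of $L$ for the costs $\sigma_ec_e$, which can be
computed by weighted matching, costs at most
$\sum_e\sigma_ec_em_e=LP$. Let $M$ be an inclusionwise minimal subset
of it that covers $L$. Every edge of $M$ has an endpoint in $L$ that
lies on no other edge of $M$, and this gives the claimed structure.
\end{proof}

Let $W$ consist of $C$ and the endpoints of the edges of $M$, and call
the components of $(W,M)$ \emph{parts}. A part not containing $r$ is
either a star or a single vertex $v$ with $d_v\geq 2$. Consequently,
\begin{equation}\label{eq:parts}
x(\delta(S))\geq 2 \quad\mbox{for every $S\subseteq V\setminus\{r\}$
that contains a part.}
\end{equation}
Define a multigraph $H$ whose vertices are the parts. For every pair
$u,v\in W$ in different parts, $H$ has an edge $uv$ joining these two
parts. Its length $\ell_{uv}$ is the cost of a shortest $u$--$v$ path
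in $G$. For $v\in W$, let $A_v$ be the set of edges of $H$ that come
from pairs containing $v$. The sets $A_v$, as $v$ ranges over a part,
partition the edges of $H$ incident to that part.

\begin{prop}\label{prop:split}
One can find in polynomial time a point $t$ in the spanning tree
polytope of $H$ and a vector $s\in\R_+^E$ such that
$$\ell(t)+c(s)\leq LP \qquad\mbox{and}\qquad
t(A_v)+s(\delta(v))=d_v \quad\mbox{for all } v\in W.$$
\end{prop}

\begin{proof}
These conditions form a linear system with a polynomial-time separation
oracle, so we only need to show that a solution exists. If there is
only one part, take $s=x$. Otherwise, choose a positive integer $K$
such that all $Kx_e$ are even integers, and let $G'$ have $Kx_e$ copies
of each edge $e$. Identify each part of $G'$ to a single vertex. All
degrees are even and, by (\ref{eq:parts}), any two parts are joined by
$2K$ edge-disjoint paths.

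By Lov\'asz's theorem \cite{Lovasz}, in a multigraph with even degrees
the edges at any vertex can be split off in pairs without changing the
edge-connectivity between any two other vertices. Apply this to each
vertex of $V\setminus W$ in turn, discarding loops. We get a
$2K$-edge-connected multigraph on the parts. Its edges represent
edge-disjoint trails of $G'$ with both ends in $W$ and no internal
vertex in $W$. By the theorem of Tutte and Nash-Williams \cite[Chapter
51]{Schrijver}, it contains $K$ edge-disjoint spanning trees.

Replacing each trail by the pair of its ends turns these into spanning
trees of $H$, without increasing their cost. Let $t$ be the average of
their incidence vectors, and let $Ks_e$ be the number of copies of $e$
not used by the trails of the $K$ trees. Then $\ell(t)+c(s)\leq c(x)$.
Each of the $Kd_v$ edges of $G'$ at a vertex $v\in W$ is either unused
or the end of exactly one of these trails, which gives the equations.
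\end{proof}

We will connect the parts by a random tree with marginals close to $t$.
Given edge weights $\lambda\geq 0$, a random spanning tree is
\emph{$\lambda$-uniform} if each tree has probability proportional to
the product of the weights of its edges.

\begin{prop}[Asadpour et al.~\cite{AGMOS}]\label{prop:entropy}
Given a rational point $t$ in the spanning tree polytope of a
multigraph and $\eps'>0$, one can compute deterministically, in time
polynomial in the input size and $1/\eps'$, weights $\lambda$ such that
the $\lambda$-uniform tree $T$ satisfies
$\Pr[e\in T]\leq(1+\eps')t_e$ for all edges $e$.
\end{prop}

To pay for parity correction, we need some facts about an arbitrary
$\lambda$-uniform tree $T$. For a set $F$ of edges, let
$$\mu(F)=\Ex\,|T\cap F| \qquad\mbox{and}\qquad
\phi(F)=\Ex\,(-1)^{|T\cap F|}.$$
The transfer current theorem of Burton and Pemantle \cite{BP} (see
\cite[Chapter 4]{LyonsPeres} for weighted graphs) provides an
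orthogonal projection matrix $Y$, indexed by the edges, whose principal
submatrices satisfy $\det Y_F=\Pr[F\subseteq T]$ for all $F$. Expanding
in principal minors gives
$\Ex\,\xi^{|T\cap F|}=\det(I+(\xi-1)Y_F)$. So, if $p_i\in[0,1]$ are the
eigenvalues of $Y_F$, then
\begin{equation}\label{eq:eig}
\mu(F)=\sum_i p_i,\qquad \phi(F)=\prod_i(1-2p_i),\qquad
\Pr[T\cap F=\emptyset]=\prod_i(1-p_i).
\end{equation}

Any numbers $p_i\in[0,1]$ with sum $\mu\leq 2$ satisfy
\begin{equation}\label{eq:prod}
\prod_i(1-2p_i)\leq\left\{\begin{array}{ll}
\ee^{-2\mu} & \mbox{if all } p_i<1/2,\\[2pt]
((\mu-1)^+)^2 & \mbox{otherwise.}\end{array}\right.
\end{equation}
The first case follows from $1-2p\leq\ee^{-2p}$. In the second case,
the product can be positive only if exactly two of the numbers, say
$p_1$ and $p_2$, exceed $1/2$. It is then at most
$(2p_1-1)(2p_2-1)\leq(p_1+p_2-1)^2\leq(\mu-1)^2$. Since
$1/16<\ee^{-5/2}$, we deduce that
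\begin{equation}\label{eq:even}
\Pr[\,|T\cap F| \mbox{ is even}\,]=\frac{1+\phi(F)}{2}\leq
\frac{1+\ee^{-2\mu(F)}}{2}\qquad\mbox{if } \mu(F)\leq\frac54.
\end{equation}

Now let
$$g(\mu)=\Big(\min\Big\{\mu-\frac12,\;1-\frac{\mu}{2}\Big\}\Big)^+,$$
whose maximum is $g(1)=1/2$. Let $X_F$ be the random variable equal to
$g(\mu(F))$ if $|T\cap F|$ is even, and to $0$ otherwise. The variable
$X_{A_u}$ will bound the extra parity correction needed at a leaf $u$
of $M$. One edge can supply the correction for both of its endpoints,
which is why we are interested in maxima.

\begin{prop}\label{prop:parity}
Let $\kappa=(3+\ee^{-2})/8$, and let $A$ and $B$ be sets of edges.
\begin{enumerate}
\item[(i)] $\Ex\max\{X_A,1/4\}\leq\kappa$.
\item[(ii)] If $A$ and $B$ are disjoint and every spanning tree meets
$A\cup B$, then $\Ex\max\{X_A,X_B\}\leq\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $g(\mu(A))=1/2-a$ and $g(\mu(B))=1/2-b$. In (ii), assume by
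symmetry that $a\leq b$. As $\kappa>3/8$, both statements are trivial
if $a\geq 1/8$. So let $a<1/8$. Then $1-a\leq\mu(A)\leq 1+2a<5/4$, and
(\ref{eq:even}) gives
$$\Ex\max\{X_A,1/4\}\leq\frac14+\frac{(1-4a)(1+\ee^{-2+2a})}{8}
\leq\frac14+\frac{1+\ee^{-2}}{8}=\kappa,$$
where we used $(1-4a)\ee^{2a}\leq 1$. This proves (i), and also (ii)
when $b\geq 1/4$. From now on $b<1/4$, so that
$1-b\leq\mu(B)\leq 1+2b$.

Let $\Delta=\phi(A)+\phi(B)-\phi(A\cup B)$ and $h=a+b$. The heart of
the proof is the inequality
\begin{equation}\label{eq:delta}
\Delta\leq\ee^{-2+2h}+8h^2.
\end{equation}
Let us first see that it implies (ii). The numbers $|T\cap A|$ and
$|T\cap B|$ are both odd with probability $(1-\Delta)/4$. By
(\ref{eq:even}), $|T\cap A|$ is even with probability at most
$(1+\ee^{-7/4})/2<5/8$. Therefore
\begin{align*}
\Ex\max\{X_A,X_B\}
&=(b-a)\Pr[\,|T\cap A|\mbox{ is even}\,]
  +\Big(\frac12-b\Big)\frac{3+\Delta}{4}\\
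&\leq\frac{3-5a-b+(1-2b)\Delta}{8}.
\end{align*}
Since $a<1/8$, we have
$(1-2b)\ee^{-2+2h}\leq\ee^{-2+2a}\leq\ee^{-2}+a$. Since $a\leq b$, we
have $8(1-2b)h^2\leq 8b(1-2b)(b+3a)\leq b+3a$. Thus (\ref{eq:delta})
yields $(1-2b)\Delta\leq\ee^{-2}+4a+b$, and (ii) follows.

It remains to prove (\ref{eq:delta}). Let $\mu=\mu(A)$ and
$\nu=\mu(B)$. We will use only that $\mu,\nu\in(3/4,3/2)$ and that
\begin{equation}\label{eq:ranges}
\begin{array}{c}
\mu,\nu\geq 1-h,\qquad 2-h\leq\mu+\nu\leq 2+2h,\qquad
|\mu-\nu|\leq 2h,\\[3pt]
((\mu-1)^+)^2+((\nu-1)^+)^2\leq 4h^2.
\end{array}
\end{equation}
These conditions are symmetric in $A$ and $B$. Let $(p_i)$, $(q_i)$ and
$(\theta_i)$ be the eigenvalues of $Y_A$, $Y_B$ and $Y_{A\cup B}$, in
nonincreasing order and padded with zeros. Exchanging $A$ and $B$ if
necessary, assume that $p_1\geq q_1$.

As $T$ always meets $A\cup B$, (\ref{eq:eig}) shows that $\theta_1=1$,
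and so
$$-\phi(A\cup B)=\prod_{i\geq 2}(1-2\theta_i),\qquad
\sum_{i\geq 2}\theta_i=\mu+\nu-1<2.$$
If $y_e$ denotes column $e$ of $Y$, then $Y_F$ is the Gram matrix of
$(y_e)_{e\in F}$, and has the same nonzero eigenvalues as
$\sum_{e\in F}y_ey_e^{\top}$. This last matrix is positive semidefinite
and additive in $F$. Hence $\theta_i\geq\max\{p_i,q_i\}$ for all $i$,
and $p_1+q_1\geq\theta_1=1$. In particular, $p_1\geq 1/2$.

Suppose first that $\theta_2>1/2$. Three applications of
(\ref{eq:prod}) give
$$\phi(A)\leq((\mu-1)^+)^2,\quad
\phi(B)\leq\ee^{-2\nu}+((\nu-1)^+)^2,\quad
-\phi(A\cup B)\leq((\mu+\nu-2)^+)^2.$$
Adding these and using (\ref{eq:ranges}), we obtain (\ref{eq:delta}).

Suppose next that $\theta_2\leq 1/2$, so that
$p_i,q_i\leq\theta_i\leq 1/2$ for $i\geq 2$. Set
$$\tau=2p_1-1\in[0,1],\qquad P=\prod_{i\geq 2}(1-2p_i),\qquad
Q=\ee^{1+\tau-2\mu},\qquad R=\ee^{1-\tau-2\nu}.$$
Then $\phi(A)=-\tau P$ and $0\leq P\leq\ee^{-2(\mu-p_1)}=Q$. The
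function $\psi(p)=(1-2p)\ee^{2p}$ is decreasing on $[0,1]$ and maps
$[0,1/2]$ into $[0,1]$. From $q_1\geq 1-p_1$ and $\theta_i\geq p_i$, we
get
\begin{align*}
\phi(B)&=\ee^{-2\nu}\prod_{i\geq 1}\psi(q_i)
  \leq\ee^{-2\nu}\psi(1-p_1)=\tau R,\\
-\phi(A\cup B)&=\ee^{-2(\mu+\nu-1)}\prod_{i\geq 2}\psi(\theta_i)
  \leq\ee^{-2(\mu+\nu-1)}\prod_{i\geq 2}\psi(p_i)=PR.
\end{align*}
Thus $\Delta\leq\tau R+P(R-\tau)$. If $R\leq\tau$, then
$\Delta\leq\tau\ee^{1-\tau}\ee^{-2\nu}\leq\ee^{-2\nu}\leq\ee^{-2+2h}$.
Otherwise $\Delta\leq QR+\tau(R-Q)$. Here
$QR=\ee^{2-2\mu-2\nu}\leq\ee^{-2+2h}$ and, as $R\leq 1$,
$$\tau(R-Q)=\tau R\big(1-\ee^{-2(\mu-\nu-\tau)}\big)
\leq 2R\,\tau(2h-\tau)\leq 2h^2.$$
This proves (\ref{eq:delta}) in all cases.
\end{proof}

We can now state the algorithm. Fix a rational $0<\eps\leq 1/4$.
Compute $x$, then $M$, $t$ and $s$, and draw a spanning tree $T$ of $H$
from the distribution of Proposition~\ref{prop:entropy} with
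$\eps'=\eps/n$. Take the edges of $M$ together with a shortest $u$--$v$
path in $G$ for each $uv\in T$, keeping multiplicities. Let $O$ be the
set of vertices of odd degree in this multigraph, and add a
minimum-cost $O$-join of $G$. All degrees are now even, and one
component contains $W\supseteq C$. We output an Euler tour of this
component, which is a tour cover.

\begin{thm}\label{thm:main}
The expected cost of the output is at most $(\alpha+2\eps)LP$, where
$$\alpha=\frac52+\kappa=\frac{23+\ee^{-2}}{8}.$$
A tour cover of cost at most $(\alpha+2\eps)LP$ can also be found in
deterministic polynomial time. For $\eps=10^{-5}$, the guarantee is
less than $2.892$.
\end{thm}

\begin{proof}
By the theorem of Edmonds and Johnson \cite{EJ}, a minimum $O$-join
costs at most $c(z)$ for any $z\in\R^E_+$ such that
$z(\delta(S))\geq 1$ whenever $S\subseteq V\setminus\{r\}$ and
$|S\cap O|$ is odd. Wolsey's analysis of Christofides' algorithm
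\cite{Wolsey} takes half of the LP solution for $z$. We take
$$z=\frac{x}{2}+s+\eps\chi^M+\rho,$$
where $\chi^M$ is the incidence vector of $M$, and $\rho\geq 0$ is
supported on $M$ and depends on $T$.

If $S$ induces an edge, then $x/2$ alone satisfies the constraint for
$S$. If not, then $\delta(S)\supseteq\delta(v)$ for any $v\in S\cap O$.
It is therefore enough to ensure that $z(\delta(v))\geq 1$ for all
$v\in O\setminus\{r\}$. We have $O\subseteq W$, and a vertex of
$W\setminus\{r\}$ not covered by $M$ has $d_v\geq 2$. So we only need
\begin{equation}\label{eq:need}
\rho(\delta(v))\geq f_v:=1-\frac{d_v}{2}-s(\delta(v))-\eps
\qquad\mbox{for all $v\in O\setminus\{r\}$ covered by $M$.}
\end{equation}

Let $\mu_v=\mu(A_v)$. The marginals of $T$ are at most $(1+\eps/n)t$
and have the same sum as $t$, which is less than $n$. Hence
$|\mu_v-t(A_v)|\leq\eps$. Proposition~\ref{prop:split} then gives
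$d_v\geq\mu_v-\eps$ and $s(\delta(v))\geq d_v-\mu_v-\eps$. Together
with $d_v\geq 1-\eta_v$, this shows that every $v\in W\setminus\{r\}$
satisfies
\begin{equation}\label{eq:f}
f_v\leq 1-\frac{\mu_v}{2},\qquad
f_v\leq\mu_v-\frac12+\frac32\eta_v,\qquad
f_v\leq\frac{1+\eta_v}{2}.
\end{equation}
In particular, $f_v\leq g(\mu_v)+\frac32\eta_v$.

Let $I_v$ be the indicator of the event that $|T\cap A_v|$ is even. A
vertex $v$ of degree one in $M$ belongs to $O$ exactly when $I_v=1$.
Consider a star of $M$ with center $v$ and $k$ leaves, and one of its
edges $e=uv$. The leaf $u$ is in $L$, so $\eta_u=0$ and
$\sigma_e=1+\eta_v$. Condition (\ref{eq:need}) holds at $u$ as soon as
$\rho_e\geq X_{A_u}$. We distinguish two types of stars.

If $k\geq 2$ or $\mu_v\leq 1/2$, set
$$\rho_e=\max\{X_{A_u},1/4\}+\eta_v$$
for each edge $e=uv$ of the star. Then
$\rho(\delta(v))\geq k(1/4+\eta_v)$. For $v\neq r$, this is at least
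$f_v$. Indeed, if $k\geq 2$ we use the third bound in (\ref{eq:f}), and
if $\mu_v\leq 1/2$ we average the second and third bounds to get
$f_v\leq 1/4+\eta_v$. By Proposition~\ref{prop:parity}(i),
$\Ex\,\rho_e\leq\kappa+\eta_v$.

If $k=1$ and $\mu_v>1/2$, set
$$\rho_e=\max\{X_{A_u},X_{A_v}\}+\frac32\eta_vI_v.$$
Since $v$ also has degree one in $M$, (\ref{eq:need}) holds at $v$. As
$\mu_v>0$, the graph $H$ has at least two vertices. Every spanning tree
of $H$ thus has an edge at the part $\{u,v\}$, that is, an edge in the
disjoint union $A_u\cup A_v$, and Proposition~\ref{prop:parity}(ii)
applies. Moreover, if $\eta_v>0$ then $1/2<\mu_v\leq d_v+\eps\leq 5/4$,
and (\ref{eq:even}) gives $\Ex\,I_v\leq(1+\ee^{-1})/2<0.7$. Hence
$\Ex\,\rho_e\leq\kappa+1.05\,\eta_v$.

For both types of stars, we have shown that
$$1+\Ex\,\rho_e\leq(1+\kappa)(1+\eta_v)=(1+\kappa)\sigma_e.$$
For every $T$, the output costs at most $\Phi(T)=c(M)+\ell(T)+c(z)$. By
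Propositions~\ref{prop:cover} and~\ref{prop:split},
\begin{align*}
\Ex\,\Phi(T)
&\leq(1+\eps)\ell(t)+c(s)+\frac{c(x)}{2}
  +\sum_{e\in M}(1+\eps+\Ex\,\rho_e)\,c_e\\
&\leq(1+\eps)LP+\frac12LP+(1+\kappa+\eps)LP\\
&=(\alpha+2\eps)LP.
\end{align*}

Finally, we derandomize by conditional expectations, as in
\cite{KKO23}. Each $\rho_{uv}$ depends only on the parities of
$|T\cap A_u|$ and $|T\cap A_v|$. Thus $\Phi(T)$ is an explicit linear
combination of polynomially many terms $(-1)^{|T\cap F|}$, where $F$ is
empty, a single edge, a set $A_v$, or a set $A_u\cup A_v$ with
$uv\in M$. Conditioning on the presence or absence of some edges leaves
a $\lambda$-uniform tree in a minor of $H$. By the matrix-tree theorem,
the conditional expectation of each term is, up to a known sign, the
ratio of two determinants, the numerator being computed with the
weights on $F$ negated. We can therefore decide the edges of $H$ one at
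a time without increasing the conditional expectation of $\Phi$, and we
end with a tree for which $\Phi(T)\leq(\alpha+2\eps)LP$.
\end{proof}

The output visits $r$, so letting $\eps$ tend to $0$ in
Theorem~\ref{thm:main} bounds the integrality gap of $(LP)$ by
$(23+\ee^{-2})/8$.

The constant in Proposition~\ref{prop:parity}(ii) cannot be lowered.
Take a uniform spanning tree of a large complete graph of odd order,
and split the edges at one vertex into two halves $A$ and $B$. In the
limit, the degree of this vertex is one plus a Poisson variable of mean
$1$, and each of its edges lies in $A$ or $B$ independently with equal
probability. Then $\mu(A)=\mu(B)=1$, both counts are odd with
probability $(1-\ee^{-2})/4$, and (ii) holds with equality. Whether
tour cover, like tree cover, has a $2$-approximation algorithm remains
open.

\end{document}
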